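\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{assumption}{Standing assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Lp}{\mathrm{L}}
\newcommand{\Db}{\overline{D}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1.}}

\title{Quasi-stationary distribution for the Langevin process in cylindrical domains: a short proof}
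\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\cO$ be a bounded connected $\cC^2$ open subset of $\R^d$, and let the Langevin process be absorbed when it leaves $D=\cO\times\R^d$. Leli\`evre, Ramil and Reygner showed that its semigroup is compact, that it has a unique quasi-stationary distribution (QSD), and that the conditioned process converges to this QSD exponentially fast. We give a short self-contained proof of these results, including the boundary values of the eigenfunctions, the law of the exit point and the spectral interpretation of the QSD. Compactness follows from one application of the Cauchy--Schwarz inequality in Girsanov's formula. We use no parametrix, Harnack inequality, Lyapunov function or general criterion for quasi-stationarity.
\end{abstract}

\section{Introduction}

The positions $q_t\in\R^d$ and velocities $p_t\in\R^d$ of particles with unit mass in contact with a heat bath are commonly described by the Langevin dynamics
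\begin{equation}\label{eq:langevin}
\left\{
\begin{aligned}
\dd q_t&=p_t\,\dd t,\\
\dd p_t&=F(q_t)\,\dd t-\gamma p_t\,\dd t+\sigma\,\dd B_t,
\end{aligned}
\right.
\end{equation}
where $F$ is a force field, $\gamma$ a friction coefficient and $B$ a standard Brownian motion. Such a system may spend a very long time in a region $D=\cO\times\R^d$ defined by its positions. The local equilibrium that it reaches there is the quasi-stationary distribution (QSD), on which the analysis of accelerated dynamics algorithms is built~\cite{LelSto}.

Two features make the QSD hard to study: the noise is degenerate, and $D$ is unbounded even when $\cO$ is bounded. Leli\`evre, Ramil and Reygner~\cite{LRR} overcame both by relying on a detailed theory of the transition density of the absorbed process, which they developed in a separate article~\cite{KFP}. We prove the main results of~\cite{LRR}, under the same assumptions, without this theory. The proof rests on three observations.

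First, Girsanov's formula and the Cauchy--Schwarz inequality show that the absorbed semigroup satisfies
\begin{equation}\label{eq:intro}
|P^D_tf(q,p)|\le C_t\,\ee^{-c_t|p|^2}\,\|f\|_{\Lp^2(D)}.
\end{equation}
This inequality handles the degeneracy and the large velocities together. It gives compactness by dominated convergence. It also reduces the continuity of $P^D_tf$ on $\Db$ to the case of continuous compactly supported $f$, where it can be read off the trajectories.

Second, since the noise is additive, the duality between the process and its adjoint is a change of variables for each fixed Brownian path. It extends~\eqref{eq:intro} to all Lebesgue spaces, and it gives the density of the QSD the same regularity as the right eigenfunction.

Third, there is no need to prove beforehand that the process avoids the boundary points with tangential velocity. We compute the exit law under the QSD first, and this formula excludes tangential exits for almost every starting point, which is enough.

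\medskip\textbf{Outline of the article.} Section~\ref{sec:main} reviews earlier proofs and states the results. All proofs are in Section~\ref{sec:proofs}.

\medskip\textbf{Notation.} Points of $\R^{2d}$ are written $x=(q,p)$, and $\|\cdot\|_m$ is the norm of $\Lp^m(D)$. We write $\cC^b$ for bounded continuous functions, with the sup norm, and $\cC_c$ for compactly supported ones. Functions on $D$ are extended by $0$ when needed. For a measure $\theta$, we set $\theta(f)=\int f\,\dd\theta$ and $\|\theta\|_{TV}=\sup_{|f|\le1}|\theta(f)|$. The spectrum $\Sp(T)$ and the spectral radius $r(T)$ of an operator always refer to complex-valued functions.

\section{Main results}\label{sec:main}

Let $X_t=(q_t,p_t)$ solve~\eqref{eq:langevin}, and let $\tau_\partial=\inf\{t>0:X_t\notin D\}$. We write $\P_x$ or $\P_\theta$ when $X_0=x$ or $X_0$ has law $\theta$.

\begin{definition}[QSD]
A probability measure $\mu$ on $D$ is a QSD of $X$ if $\P_\mu(X_t\in A,\tau_\partial>t)=\mu(A)\P_\mu(\tau_\partial>t)$ for all $t\ge0$ and all Borel sets $A\subset D$.
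\end{definition}

\subsection{Earlier approaches}

The proof in~\cite{LRR} applies the Krein--Rutman theorem to the absorbed semigroup. It takes the following facts from~\cite{KFP}: the absorbed process has a transition density that is continuous up to the boundary, is positive (by a Harnack inequality), has a Gaussian upper bound (by a parametrix expansion) and satisfies a time-reversal identity; and tangential boundary points are never reached.

Other proofs of existence, uniqueness and convergence go through general theorems. Guillin, Nectoux and Wu~\cite{GNW} bound the essential spectral radius by means of Lyapunov functions and measures of non-compactness. With these measures, Guillin, Lu, Nectoux and Wu~\cite[Section~5]{GLNW} weaken the regularity assumptions of~\cite{LRR}, and Batisse, Guillin, Nectoux and Wu~\cite{BGNW} obtain compactness for L\'evy noises. Champagnat, Leli\`evre, Ramil, Reygner and Villemonais~\cite{CLRRV} check the criteria of~\cite{CV} using a Harnack inequality and a Lyapunov function. The abstract result closest to our compactness argument is due to Villemonais~\cite{Vil}, who derives quasi-compactness from a Lyapunov condition combined with domination or with uniform integrability of densities. These works allow more general coefficients or domains, and we do not seek their generality. We keep the setting of~\cite{LRR} and prove its conclusions directly, including those at the boundary.

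Several of our ingredients are borrowed. Girsanov's formula is used for killed kinetic processes in~\cite{GLNW2}, to obtain the strong Feller property and irreducibility. Time reversal through the Jacobian of a stochastic flow is classical~\cite{Kunita}. Lemmas~\ref{lem:duality}, \ref{lem:cont} and~\ref{lem:pos} are weak forms of results in~\cite{KFP}, for which we give direct proofs. Step~1 in Section~\ref{ss:spectral} is the usual resolvent proof of the Krein--Rutman theorem, see~\cite[Chapter~V]{Schaefer}. From~\cite{LRR} we keep the factorization through $\Lp^2(D)$, the strict triangle inequality that yields the spectral gap, the lower bound on the survival probability, and the two uses of It\^o's formula in Section~\ref{ss:exit}.

\subsection{The Langevin process and its adjoint}

\begin{assumption}
We have $\gamma\in\R$, $\sigma>0$ and $F\in\cC^\infty(\R^d,\R^d)$. The set $\cO\subset\R^d$ is nonempty, open, bounded, connected and of class $\cC^2$, and $D=\cO\times\R^d$.
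\end{assumption}

Let $n$ be the outward unit normal to $\partial\cO$ and $\dd S$ the surface measure. We split $\partial D$ into the sets $\Gamma^+$, $\Gamma^0$ and $\Gamma^-$ on which $p\cdot n(q)$ is positive, zero and negative, respectively.

Only the path up to $\tau_\partial$ matters, so we may modify $F$ away from $\overline{\cO}$ and assume that it has compact support. The vector field $V(q,p)=(p,F(q)-\gamma p)$ is then globally Lipschitz. For each continuous path $b$ in $\R^d$ with $b_0=0$, the equation
\begin{equation}\label{eq:path}
X_t=x+\int_0^tV(X_s)\,\dd s+(0,\sigma b_t)
\end{equation}
has a unique solution $X^{x,b}$, and Gronwall's lemma gives
\begin{equation}\label{eq:gronwall}
\sup_{s\le t}|X^{x,b}_s-X^{x',b'}_s|\le C_t\Big(|x-x'|+\sup_{s\le t}|b_s-b'_s|\Big).
\end{equation}
We realize the Langevin process from every starting point as $X^x=X^{x,B}$, and denote its exit time by $\tau^x$. Its generator and the formal adjoint of the generator are
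\[
\cL=V\cdot\nabla+\tfrac{\sigma^2}{2}\Delta_p,\qquad \cL^*=-V\cdot\nabla+d\gamma+\tfrac{\sigma^2}{2}\Delta_p.
\]
The adjoint process $\tilde X=(\tilde q,\tilde p)$ is obtained by replacing $V$ with $-V$ in~\eqref{eq:path}. Its generator is $\cL^*-d\gamma$ and its exit time is denoted by $\tilde\tau_\partial$. For $t>0$ and $x\in\Db$, set
\[
P^D_tf(x)=\E_x\big[f(X_t)\1_{\tau_\partial>t}\big],\qquad \tilde P^D_tf(x)=\E_x\big[f(\tilde X_t)\1_{\tilde\tau_\partial>t}\big],
\]
and let $P^D_0$ and $\tilde P^D_0$ be the identity.

\begin{remark}[Symmetry]\label{rk:sym}
The process $(\tilde q,-\tilde p)$ solves~\eqref{eq:langevin} with $-\gamma$ and $-B$ in place of $\gamma$ and $B$. Since $\gamma\in\R$ is arbitrary, whatever we prove for $X$ also holds for $\tilde X$, with $\Gamma^+$ and $\Gamma^-$ exchanged.
\end{remark}

\subsection{Compactness and QSD of the Langevin process}

The six theorems below contain the theorems of~\cite[Section~2.3]{LRR}.

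\begin{theorem}[Compactness]\label{thm:compact}
Let $m,m'\in[1,\infty]$ and $t>0$. For $f\in\Lp^m(D)$, the quantity $P^D_tf(x)$ is well defined at every $x\in\Db$. The operator $P^D_t$ is compact from $\Lp^m(D)$ to $\Lp^{m'}(D)$, from $\Lp^m(D)$ to $\cC^b(\Db)$, and from $\cC^b(\Db)$ to itself. The family $(P^D_t)_{t\ge0}$ is a semigroup on $\Lp^m(D)$ and on $\cC^b(\Db)$. The same holds for $\tilde P^D_t$.
\end{theorem}

From now on, spectra are taken in $\cC^b(\Db)$.

\begin{theorem}[Principal eigenfunctions]\label{thm:eigen}
There exists $\lambda_0>\max(0,-d\gamma)$ such that $r(P^D_t)=\ee^{-\lambda_0t}$ and $r(\tilde P^D_t)=\ee^{-(\lambda_0+d\gamma)t}$ for all $t\ge0$. Up to multiplicative constants, there are unique nonzero $\phi,\psi\in\cC^b(\Db)$ such that
\[
P^D_t\phi=\ee^{-\lambda_0t}\phi,\qquad\tilde P^D_t\psi=\ee^{-(\lambda_0+d\gamma)t}\psi\qquad\text{for all }t\ge0.
\]
They belong to $\Lp^1(D)$ and can be normalized by $\int_D\phi=\int_D\psi=1$. Then $\phi>0$ on $D\cup\Gamma^-$ and $\phi=0$ on $\Gamma^+\cup\Gamma^0$, while $\psi>0$ on $D\cup\Gamma^+$ and $\psi=0$ on $\Gamma^-\cup\Gamma^0$.
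\end{theorem}

We set $\mu(\dd x)=\psi(x)\,\dd x$ and $\tilde\mu(\dd x)=\phi(x)\,\dd x$.

\begin{theorem}[Long-time asymptotics]\label{thm:asympt}
Define $\alpha^*$ by
\[
\ee^{-(\lambda_0+\alpha^*)}=\sup\big\{|z|:z\in\Sp(P^D_1)\setminus\{\ee^{-\lambda_0}\}\big\}.
\]
Then $\alpha^*\in(0,\infty]$. For every $\alpha\in[0,\alpha^*)$ there is $C_\alpha$ such that, for all $t\ge0$ and $f\in\Lp^\infty(D)$,
\begin{equation}\label{eq:asympt}
\Big\|P^D_tf-\ee^{-\lambda_0t}\frac{\mu(f)}{\mu(\phi)}\,\phi\Big\|_\infty\le C_\alpha\,\ee^{-(\lambda_0+\alpha)t}\,\|f\|_\infty.
\end{equation}
\end{theorem}

\begin{theorem}[Existence, uniqueness and convergence]\label{thm:qsd}
The measure $\mu$ is the unique QSD of $X$ on $D$, and $\P_\mu(\tau_\partial>t)=\ee^{-\lambda_0t}$. For every $\alpha\in[0,\alpha^*)$ there is $C'_\alpha$ such that, for all $t\ge0$ and all probability measures $\theta$ on $D$, we have $\P_\theta(\tau_\partial>t)>0$ and
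\begin{equation}\label{eq:tv}
\big\|\P_\theta(X_t\in\cdot\,|\,\tau_\partial>t)-\mu\big\|_{TV}\le\frac{C'_\alpha}{\theta(\phi)}\,\ee^{-\alpha t}.
\end{equation}
\end{theorem}

\begin{theorem}[Exit event]\label{thm:exit}
For all $t\ge0$ and $f\in\Lp^\infty(\partial D)$,
\[
\E_\mu\big[f(X_{\tau_\partial})\1_{\tau_\partial\le t}\big]=\frac{1-\ee^{-\lambda_0t}}{\lambda_0}\int_{\partial D}f\,\psi\,|p\cdot n(q)|\,\dd S(q)\,\dd p.
\]
In particular, under $\P_\mu$ the exit point has law $\lambda_0^{-1}\psi\,|p\cdot n|\,\dd S\,\dd p$.
\end{theorem}

By Remark~\ref{rk:sym}, the last three theorems also hold for $\tilde X$, with $(\psi,\phi,\tilde\mu,\lambda_0+d\gamma)$ in place of $(\phi,\psi,\mu,\lambda_0)$.

\begin{theorem}[Spectral interpretation]\label{thm:pde}
The functions $\phi$ and $\psi$ belong to $\cC^\infty(D)$ and satisfy $\cL\phi=-\lambda_0\phi$ and $\cL^*\psi=-\lambda_0\psi$ on $D$. Conversely, let $\lambda\in\R$ and let $\eta\in\cC^2(D)\cap\cC^b(D\cup\Gamma^+)$ be nonnegative and nonzero, with
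\[
\cL\eta=-\lambda\eta\ \text{ on }D,\qquad\eta=0\ \text{ on }\Gamma^+.
\]
Then $\lambda=\lambda_0$ and $\eta$ is a multiple of $\phi$. The same holds with $(\cL^*,\Gamma^-,\psi)$ in place of $(\cL,\Gamma^+,\phi)$.
\end{theorem}

\section{Proofs}\label{sec:proofs}

We use textbook stochastic calculus~\cite{KS} and two facts about a bounded operator $T$ on a complex Banach space~\cite[Theorems~10.13 and~4.25]{Rudin}. The first is Gelfand's formula $r(T)=\lim_k\|T^k\|^{1/k}$. The second is that the nonzero spectral values of a compact operator are eigenvalues; so if $T$ is compact and $r(T)>0$, then $T$ has an eigenvalue of modulus $r(T)$. H\"ormander's theorem is needed only in Section~\ref{ss:exit}, where it is recalled.

\subsection{Proof of Theorem~\ref{thm:compact}}

\begin{lemma}[The basic estimate]\label{lem:key}
For each $t>0$ there is a function $w_t(q,p)=C_t\ee^{-c_t|p|^2}$, with $C_t,c_t>0$, such that for every Borel $f\ge0$ on $D$,
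\[
P^D_tf\le\|f\|_2\,w_t\quad\text{and}\quad\tilde P^D_tf\le\|f\|_2\,w_t\qquad\text{on }\Db.
\]
\end{lemma}

\begin{proof}
By symmetry it suffices to treat $P^D_t$. Let $x=(q,p)\in\Db$, and let $\hat X=(\hat q,\hat p)$ solve~\eqref{eq:langevin} from $x$ with $F=0$. With $a(s)=\int_0^s\ee^{-\gamma u}\,\dd u$, we have
\[
\hat X_t=\big(q+a(t)p,\ a'(t)p\big)+\sigma\Big(\int_0^ta(t-s)\,\dd B_s,\ \int_0^ta'(t-s)\,\dd B_s\Big).
\]
The last term is a centered Gaussian vector that does not depend on $x$. It is nondegenerate because $a$ and $a'$ are linearly independent on $[0,t]$. Hence the density of $\hat X_t$ at $(q',p')$ is at most $C\exp(-c|q'-q-a(t)p|^2)$, with $C,c>0$ independent of $x$. For $q'\in\cO$,
\[
|q'-q-a(t)p|^2\ge\tfrac12a(t)^2|p|^2-\mathrm{diam}(\cO)^2,
\]
and $a(t)>0$. Therefore $\E[f(\hat X_t)^2]\le C'\ee^{-c'|p|^2}\|f\|_2^2$ for some $C',c'>0$.

Since $F$ is bounded, Girsanov's theorem gives $\E[f(X^x_t)]=\E[Zf(\hat X_t)]$, where
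\[
Z=\exp\Big(\frac1\sigma\int_0^tF(\hat q_s)\cdot\dd B_s-\frac1{2\sigma^2}\int_0^t|F(\hat q_s)|^2\,\dd s\Big),\qquad\E[Z^2]\le\ee^{t\sup|F|^2/\sigma^2}.
\]
We conclude with $P^D_tf(x)\le\E[Zf(\hat X_t)]\le\E[Z^2]^{1/2}\,\E[f(\hat X_t)^2]^{1/2}$.
\end{proof}

Since $\cO$ is bounded, $w_t$ belongs to $\Lp^m(D)$ for every $m\in[1,\infty]$.

\begin{lemma}[Duality]\label{lem:duality}
For $t>0$ and Borel $f,g\ge0$, we have $\int_Dg\,P^D_tf=\ee^{d\gamma t}\int_Df\,\tilde P^D_tg$.
\end{lemma}

\begin{proof}
Fix the Brownian path. The function $Y_s=X^x_s-(0,\sigma B_s)$ solves the ordinary differential equation $\dot Y_s=V(Y_s+(0,\sigma B_s))$, and $\operatorname{div}V=-d\gamma$. By Liouville's formula, $x\mapsto y=X^x_t$ is a $\cC^1$ diffeomorphism of $\R^{2d}$ with Jacobian $\ee^{-d\gamma t}$. By~\eqref{eq:path}, for $s\in[0,t]$,
\[
X^x_{t-s}=y-\int_0^sV(X^x_{t-u})\,\dd u+\big(0,\sigma(B_{t-s}-B_t)\big).
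\]
So the reversed path is the adjoint trajectory $\tilde X^y$ driven by $(B_{t-s}-B_t)_{s\le t}$. A path stays in $D$ if and only if its reversal does, so the change of variables $x\mapsto y$ gives
\[
\int_Dg(x)f(X^x_t)\,\1_{\{X^x_s\in D\ \forall s\le t\}}\,\dd x=\ee^{d\gamma t}\int_Df(y)g(\tilde X^y_t)\,\1_{\{\tilde X^y_s\in D\ \forall s\le t\}}\,\dd y.
\]
Now take expectations, noting that $(B_{t-s}-B_t)_{s\le t}$ is a Brownian motion.
\end{proof}

\begin{lemma}[Continuity up to the boundary]\label{lem:cont}
Almost surely, $\tau^x>0$ if $x\in D\cup\Gamma^-$, and $\tau^x=0$ if $x\in\Gamma^+\cup\Gamma^0$. For $t>0$ and $f\in\Lp^2(D)$, we have $P^D_tf\in\cC^b(\Db)$.
\end{lemma}

\begin{proof}
Let $\rho\in\cC^2(\R^d)$ be negative on $\cO$ and positive outside $\overline\cO$, with $\nabla\rho=n$ on $\partial\cO$; a truncation of the signed distance will do. Along a trajectory, $s\mapsto\rho(q_s)$ has the continuous derivative $p_s\cdot\nabla\rho(q_s)$. In particular $\tau^x>0$ for $x\in D\cup\Gamma^-$.

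\step{1} Let $x=(q,p)\in\Gamma^+\cup\Gamma^0$. We claim that almost surely $\rho(q_s)>0$ for arbitrarily small $s>0$, so that $\tau^x=0$. Pathwise, $q_s=q+sp+\sigma\int_0^sB_u\,\dd u+O(s^2)$, and Taylor's formula yields
\[
\rho(q_s)=s\,p\cdot n(q)+\sigma I_s+O(s^2),\qquad I_s=\int_0^sn(q)\cdot B_u\,\dd u.
\]
By scaling, $\P(I_s\ge s^{3/2})$ is a positive constant. So the event that $I_{1/k}\ge k^{-3/2}$ for infinitely many $k$ has positive probability, and thus probability one by Blumenthal's zero--one law. Since $p\cdot n(q)\ge0$, the claim follows.

\step{2} By Lemma~\ref{lem:key} and the density of $\cC_c(D)$ in $\Lp^2(D)$, it suffices to prove continuity for $f\in\cC_c(D)$. Let $x_k\to x$ in $\Db$. By~\eqref{eq:gronwall}, $X^{x_k}\to X^x$ uniformly on $[0,t]$. By dominated convergence, it is enough to check that almost surely
\begin{equation}\label{eq:as}
f(X^{x_k}_t)\1_{\tau^{x_k}>t}\longrightarrow f(X^x_t)\1_{\tau^x>t}.
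\end{equation}

If $\tau^x=t$, then $f(X^{x_k}_t)\to f(X^x_t)=0$, and~\eqref{eq:as} holds.

If $\tau^x<t$, then $X^x_{\tau^x}\in\Gamma^+\cup\Gamma^0$. Indeed, either $\tau^x=0$ and $x\notin D\cup\Gamma^-$, or $\rho(q^x_s)$ reaches $0$ from below at $\tau^x$, with a nonnegative derivative. By Step~1 and the strong Markov property, almost surely $\rho(q^x_s)>0$ for some $s\in(0,t)$. The same then holds for $x_k$ when $k$ is large, and both sides of~\eqref{eq:as} vanish.

If $\tau^x>t$, then almost surely $x\in D\cup\Gamma^-$, and we show that $\tau^{x_k}>t$ for large $k$. For $x\in D$, this holds because $X^x([0,t])$ is a compact subset of $D$. For $x\in\Gamma^-$, choose $\varepsilon\in(0,t)$ such that $p^x_s\cdot\nabla\rho(q^x_s)<0$ on $[0,\varepsilon]$. This inequality also holds for $x_k$ when $k$ is large, so $\rho(q^{x_k}_s)<\rho(q^{x_k}_0)\le0$ on $(0,\varepsilon]$. On $[\varepsilon,t]$ we use that $X^x([\varepsilon,t])$ is a compact subset of $D$.
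\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compact}]
Let $f\ge0$ be Borel. The Markov property gives $P^D_{t+s}f=P^D_tP^D_sf$. For $g\ge0$ with $\|g\|_2\le1$, Lemmas~\ref{lem:duality} and~\ref{lem:key} give $\int_Dg\,P^D_tf\le\ee^{d\gamma t}\int_Dw_tf$. Taking the supremum over $g$ and then applying Lemma~\ref{lem:key} again, we get
\begin{equation}\label{eq:rankone}
\|P^D_tf\|_2\le\ee^{d\gamma t}\int_Dw_tf,\qquad P^D_{2t}f(x)\le\ee^{d\gamma t}\,w_t(x)\int_Dw_tf\quad\text{for }x\in\Db.
\end{equation}
By H\"older's inequality, $P^D_tf(x)$ is therefore well defined for all $t>0$, $x\in\Db$ and $f\in\Lp^m(D)$, the semigroup identity extends to such $f$, and $P^D_t:\Lp^m(D)\to\Lp^2(D)$ is bounded. By Lemmas~\ref{lem:key} and~\ref{lem:cont}, $P^D_t$ is also bounded from $\Lp^2(D)$ to $\Lp^{m'}(D)$ and to $\cC^b(\Db)$.

Let $f_k\to0$ weakly in $\Lp^2(D)$. By Lemma~\ref{lem:key}, $P^D_tf_k(x)\to0$ at every $x$, and $|P^D_tf_k|\le w_t\sup_j\|f_j\|_2$. Dominated convergence gives $\|P^D_tf_k\|_2\to0$, so $P^D_t$ is compact on $\Lp^2(D)$. The remaining assertions follow from $P^D_t=P^D_{t/3}P^D_{t/3}P^D_{t/3}$, with the middle factor acting on $\Lp^2(D)$, and from the embedding $\cC^b(\Db)\subset\Lp^\infty(D)$.
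\end{proof}

\subsection{Proof of Theorems~\ref{thm:eigen}, \ref{thm:asympt} and~\ref{thm:qsd}}\label{ss:spectral}

\begin{lemma}[Positivity]\label{lem:pos}
If $t>0$ and $f\in\cC^b(\Db)$ is nonnegative and nonzero, then $P^D_tf>0$ on $D\cup\Gamma^-$.
\end{lemma}

\begin{proof}
Let $x=(q,p)\in D$, and pick $y=(q',p')\in D$ with $f(y)>0$. Since $\cO$ is open and connected, some smooth curve $[0,t]\to\cO$, constant near both ends, joins $q$ to $q'$. Add to it $\varepsilon\chi(s/\varepsilon)p-\varepsilon\chi((t-s)/\varepsilon)p'$, where $\chi\in\cC^\infty_c(\R)$, $\chi(0)=0$ and $\chi'(0)=1$. For small $\varepsilon$, this gives a curve $\xi$ in $\cO$ such that $(\xi,\dot\xi)$ joins $x$ to $y$. Moreover $(\xi,\dot\xi)=X^{x,b}$ for
\[
b_s=\frac1\sigma\int_0^s\big(\ddot\xi_u-F(\xi_u)+\gamma\dot\xi_u\big)\,\dd u.
\]
Every uniform neighborhood of $b$ on $[0,t]$ has positive Wiener measure. By~\eqref{eq:gronwall}, the event $\{\tau^x>t,\ f(X^x_t)>f(y)/2\}$ has positive probability, so $P^D_tf(x)>0$.

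For $x\in\Gamma^-$, choose $s\in(0,t)$ with $\P(\tau^x>s)>0$ and write $P^D_tf(x)=P^D_s(P^D_{t-s}f)(x)>0$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:eigen} and~\ref{thm:asympt}]
Let $P=P^D_1$, acting on $\cC^b(\Db)$, and set $r=r(P)$ and $\tilde r=r(\tilde P^D_1)$.

\step{1} \emph{Positive eigenfunctions.} Take a nonzero $f\ge0$ in $\cC_c(D)$. The function $Pf$ is continuous and positive on the support of $f$, so $Pf\ge cf$ for some $c>0$. Iterating gives $r\ge c>0$. As $P$ is compact, $Ph=zh$ for some $h$ and $z$ with $\|h\|_\infty=1$ and $|z|=r$. In particular $P^k1\ge r^k|h|$ for all $k$. For $s>r$, the function $u_s=\sum_{k\ge0}s^{-k}P^k1$ therefore satisfies $\|u_s\|_\infty\ge(1-r/s)^{-1}$. Its normalization $v_s=u_s/\|u_s\|_\infty$ solves
\[
v_s=\|u_s\|_\infty^{-1}+s^{-1}Pv_s.
\]
By compactness, $Pv_s$ converges along some sequence $s\downarrow r$. Then $v_s$ converges too, and its limit $\phi\ge0$ is nonzero and satisfies $P\phi=r\phi$.

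This identity shows that $\phi$ is integrable (Theorem~\ref{thm:compact}), positive on $D\cup\Gamma^-$ (Lemma~\ref{lem:pos}) and zero on $\Gamma^+\cup\Gamma^0$ (Lemma~\ref{lem:cont}). By symmetry we obtain $\psi$ with $\tilde P^D_1\psi=\tilde r\psi$ and the corresponding properties. Normalize both functions to have integral one, and let $\mu=\psi\,\dd x$. By Lemma~\ref{lem:duality}, $\mu(Pf)=\ee^{d\gamma}\tilde r\,\mu(f)$ for every bounded $f$. Taking $f=\phi$ shows that $\ee^{d\gamma}\tilde r=r$.

\step{2} \emph{Spectral gap.} Let $H=\{h\in\cC^b(\Db):\mu(h)=0\}$. Then $\cC^b(\Db)=\mathbb{C}\phi\oplus H$, and both summands are closed and invariant under $P$. Let $h\in H$ be nonzero and let $\omega\in\mathbb{C}$ with $|\omega|=1$. The function $|h|-\operatorname{Re}(\omega h)$ is nonnegative, and it is nonzero because its $\mu$-integral is $\mu(|h|)>0$. By Lemma~\ref{lem:pos}, $\operatorname{Re}(\omega Ph)<P|h|$ on $D$. As $\omega$ is arbitrary, $|Ph|<P|h|$ on $D$, and so
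\[
\mu(|Ph|)<r\,\mu(|h|).
\]
Thus every eigenvalue of the compact operator $P|_H$ has modulus less than $r$, which forces $r(P|_H)<r$. It follows that $\ker(P-r)=\mathbb{C}\phi$ and $\Sp(P)\setminus\{r\}=\Sp(P|_H)$.

\step{3} \emph{Continuous time.} Since $P^D_t$ commutes with $P$, we have $P^D_t\phi=c(t)\phi$ for some $c(t)\in(0,1]$. The function $c$ is multiplicative, hence nonincreasing, and $c(1)=r$. So $c(t)=\ee^{-\lambda_0t}$, where $\lambda_0=-\log r$. By symmetry $\tilde P^D_t\psi=\tilde r^{\,t}\psi=\ee^{-(\lambda_0+d\gamma)t}\psi$, and Lemma~\ref{lem:duality} gives
\begin{equation}\label{eq:left}
\mu(P^D_tf)=\ee^{-\lambda_0t}\mu(f)\qquad\text{for all }t\ge0,\ f\in\Lp^\infty(D).
\end{equation}
We have $P1\le1$, and $P1(q,p)<1$ for large $|p|$ by~\eqref{eq:rankone}. Hence $\ee^{-\lambda_0}=\mu(P1)<1$, that is, $\lambda_0>0$. By symmetry $\lambda_0+d\gamma>0$.

\step{4} \emph{Decay.} By Step~2, $r(P|_H)=\ee^{-(\lambda_0+\alpha^*)}$ and $\alpha^*>0$. For $\alpha\in[0,\alpha^*)$, Gelfand's formula gives $\|P^k|_H\|\le C\ee^{-(\lambda_0+\alpha)k}$ for all $k\ge0$. Given $f\in\Lp^\infty(D)$ and $t\ge1$, set
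\[
k=\lfloor t\rfloor-1,\qquad h=P^D_{t-k}\Big(f-\frac{\mu(f)}{\mu(\phi)}\,\phi\Big).
\]
Then $h\in H$ by Theorem~\ref{thm:compact} and~\eqref{eq:left}, and $\|h\|_\infty\le(1+\|\phi\|_\infty/\mu(\phi))\|f\|_\infty$. The left-hand side of~\eqref{eq:asympt} equals $\|P^kh\|_\infty$, and $k\ge t-2$. This proves~\eqref{eq:asympt} for $t\ge1$. For $t<1$ it holds after enlarging $C_\alpha$.

Finally, \eqref{eq:asympt} gives $\|P^D_t\|\le C\ee^{-\lambda_0t}$ for all $t$. So the eigenvalue $\ee^{-\lambda_0t}$ is the spectral radius of $P^D_t$. The statements on $\tilde P^D_t$ follow by symmetry.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:qsd}]
Identity~\eqref{eq:left} says that $\mu$ is a QSD with $\P_\mu(\tau_\partial>t)=\ee^{-\lambda_0t}$. For any probability measure $\theta$ on $D$,
\[
\P_\theta(\tau_\partial>t)\ge\frac{\theta(P^D_t\phi)}{\|\phi\|_\infty}=\frac{\theta(\phi)}{\|\phi\|_\infty}\,\ee^{-\lambda_0t}>0.
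\]
Let $t>0$ and $|f|\le1$. The function $P^D_t(f-\mu(f))$ is continuous, so~\eqref{eq:asympt} bounds it at every point, and
\[
\big|\theta(P^D_tf)-\mu(f)\,\P_\theta(\tau_\partial>t)\big|\le2C_\alpha\ee^{-(\lambda_0+\alpha)t}.
\]
Dividing, we get~\eqref{eq:tv} with $C'_\alpha=2\max(C_\alpha,1)\|\phi\|_\infty$, a constant which also covers $t=0$. If $\theta$ is a QSD, the left-hand side of~\eqref{eq:tv} equals $\|\theta-\mu\|_{TV}$ for all $t$. Taking $\alpha>0$ and letting $t\to\infty$ gives $\theta=\mu$.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:exit} and~\ref{thm:pde}}\label{ss:exit}

H\"ormander's theorem~\cite[Theorem~1.1]{Hor} reads as follows. Let $Y_0,\dots,Y_d$ be smooth real vector fields on an open set which, together with their iterated brackets, span the whole space at each point, and let $c$ be smooth. Then every distributional solution of $(\sum_{i\ge1}Y_i^2+Y_0+c)u=0$ is smooth. This applies to $\cL^*+\lambda_0$, because $[\partial_{p_i},V\cdot\nabla]=\partial_{q_i}-\gamma\partial_{p_i}$.

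\begin{proof}[Proof of Theorem~\ref{thm:exit}]
For $g\in\cC^\infty_c(\R^{2d})$ and $x\in D$, It\^o's formula gives
\[
\E_x[g(X_{t\wedge\tau_\partial})]=g(x)+\int_0^tP^D_s(\cL g)(x)\,\dd s.
\]
Integrating against $\mu$ and using~\eqref{eq:left}, we obtain
\begin{equation}\label{eq:dynkin}
\E_\mu\big[g(X_{\tau_\partial})\1_{\tau_\partial\le t}\big]=\frac{1-\ee^{-\lambda_0t}}{\lambda_0}\int_D\psi\,(\cL g+\lambda_0g).
\end{equation}
The left-hand side vanishes for $g\in\cC^\infty_c(D)$. Hence $\cL^*\psi=-\lambda_0\psi$ on $D$ in the sense of distributions, and $\psi\in\cC^\infty(D)$ by H\"ormander's theorem. For general $g$, we then have on $D$
\[
\psi\,(\cL g+\lambda_0g)=\operatorname{div}_q(p\,g\psi)+\operatorname{div}_p\Big((F-\gamma p)g\psi+\tfrac{\sigma^2}2(\psi\nabla_pg-g\nabla_p\psi)\Big).
\]
For each $q\in\cO$, the last term has zero integral in $p$. So the vector field $J(q)=\int_{\R^d}p\,g\psi\,\dd p$, which is smooth in $\cO$ and continuous on $\overline\cO$, has the bounded divergence $\int_{\R^d}\psi\,(\cL g+\lambda_0g)\,\dd p$. We apply the divergence theorem on $\{\rho<-\varepsilon\}$, with $\rho$ as in the proof of Lemma~\ref{lem:cont}, and let $\varepsilon\downarrow0$. This gives
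\[
\int_D\psi\,(\cL g+\lambda_0g)=\int_{\partial\cO}J\cdot n\,\dd S=\int_{\partial D}g\,\psi\,|p\cdot n|\,\dd S\,\dd p,
\]
where we used that $\psi=0$ on $\Gamma^-$. By~\eqref{eq:dynkin}, the two Radon measures in the statement agree on $\cC^\infty_c(\R^{2d})$, so they are equal. Letting $t\to\infty$ gives the law of the exit point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pde}]
We have just shown that $\psi$ is smooth and that $\cL^*\psi=-\lambda_0\psi$. For the adjoint process, whose generator has formal adjoint $\cL-d\gamma$, this says that $\phi$ is smooth and that $(\cL-d\gamma)\phi=-(\lambda_0+d\gamma)\phi$, as required.

Let $(\lambda,\eta)$ be as in the statement. By Theorem~\ref{thm:exit}, $\P_\mu(X_{\tau_\partial}\in\Gamma^+)=1$. Since $\psi>0$ on $D$, it follows that $\P_x(X_{\tau_\partial}\in\Gamma^+)=1$ for Lebesgue-almost every $x\in D$. Fix such an $x$. Let $\tau_k$ be the exit times of an increasing sequence of relatively compact open subsets of $D$ whose union is $D$, so that $\tau_k\uparrow\tau_\partial$. By It\^o's formula,
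\[
\eta(x)=\E_x\big[\ee^{\lambda(t\wedge\tau_k)}\eta(X_{t\wedge\tau_k})\big].
\]
The function $\eta$ is bounded and continuous on $D\cup\Gamma^+$ and vanishes on $\Gamma^+$. Letting $k\to\infty$ therefore gives $\eta(x)=\ee^{\lambda t}P^D_t\eta(x)$. Both sides are continuous on $D$, so this identity holds at every $x\in D$. Integrating it against $\mu$, and using~\eqref{eq:left} and $\mu(\eta)>0$, we get $\lambda=\lambda_0$. Then~\eqref{eq:asympt} yields
\[
\eta=\lim_{t\to\infty}\ee^{\lambda_0t}P^D_t\eta=\frac{\mu(\eta)}{\mu(\phi)}\,\phi.
\]
The assertion on $\cL^*$ is the same result for $\tilde X$, whose generator is $\cL^*-d\gamma$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGNW}
T.~Batisse, A.~Guillin, B.~Nectoux, and L.~Wu.
\newblock On some topological and spectral properties of kinetic Langevin processes driven by L\'evy noises.
\newblock arXiv:2604.05598, 2026.

\bibitem{CLRRV}
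N.~Champagnat, T.~Leli\`evre, M.~Ramil, J.~Reygner, and D.~Villemonais.
\newblock Quasi-stationary distribution for kinetic SDEs with low regularity coefficients.
\newblock arXiv:2410.01042, 2024.

\bibitem{CV}
N.~Champagnat and D.~Villemonais.
\newblock General criteria for the study of quasi-stationarity.
\newblock arXiv:1712.08092, 2017.

\bibitem{GLNW}
A.~Guillin, D.~Lu, B.~Nectoux, and L.~Wu.
\newblock Generalized Langevin and Nos\'e--Hoover processes absorbed at the boundary of a metastable domain.
\newblock arXiv:2403.17471, 2024.

\bibitem{GLNW2}
A.~Guillin, D.~Lu, B.~Nectoux, and L.~Wu.
\newblock Long time behavior of killed Feynman--Kac semigroups with singular Schr\"odinger potentials.
\newblock arXiv:2411.13099, 2024.

\bibitem{GNW}
A.~Guillin, B.~Nectoux, and L.~Wu.
\newblock Quasi-stationary distribution for strongly Feller Markov processes by Lyapunov functions and applications to hypoelliptic Hamiltonian systems.
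\newblock {\em J. Eur. Math. Soc.}, 26:3047--3090, 2024.

\bibitem{Hor}
L.~H\"ormander.
\newblock Hypoelliptic second order differential equations.
\newblock {\em Acta Math.}, 119:147--171, 1967.

\bibitem{KS}
I.~Karatzas and S.~E. Shreve.
\newblock {\em Brownian Motion and Stochastic Calculus}.
\newblock Springer, second edition, 1991.

\bibitem{Kunita}
H.~Kunita.
\newblock {\em Stochastic Flows and Stochastic Differential Equations}.
\newblock Cambridge University Press, 1990.

\bibitem{KFP}
T.~Leli\`evre, M.~Ramil, and J.~Reygner.
\newblock A probabilistic study of the kinetic Fokker--Planck equation in cylindrical domains.
\newblock arXiv:2010.10157, 2020.

\bibitem{LRR}
T.~Leli\`evre, M.~Ramil, and J.~Reygner.
\newblock Quasi-stationary distribution for the Langevin process in cylindrical domains, part~I: existence, uniqueness and long-time convergence.
\newblock {\em Stochastic Process. Appl.}, 144:173--201, 2022.

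\bibitem{LelSto}
T.~Leli\`evre and G.~Stoltz.
\newblock Partial differential equations and stochastic methods in molecular dynamics.
\newblock {\em Acta Numer.}, 25:681--880, 2016.

\bibitem{Rudin}
W.~Rudin.
\newblock {\em Functional Analysis}.
\newblock McGraw-Hill, second edition, 1991.

\bibitem{Schaefer}
H.~H. Schaefer.
\newblock {\em Banach Lattices and Positive Operators}.
\newblock Springer, 1974.

\bibitem{Vil}
D.~Villemonais.
\newblock Quasi-compactness for dominated kernels with application to quasi-stationary distribution theory.
\newblock arXiv:2510.19573, 2025.

\end{thebibliography}

\end{document}
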